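\documentclass[12pt]{article}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ps}{\{\!\{t\}\!\}}
\newcommand{\ii}{\mathrm{i}}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Alg}{Algorithm}

\title{Counting paths for complex and real tropical curves\\ using linear algebra}
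\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The rays of a tropical curve record the directions in which an algebraic curve leaves the torus. Brake, Hauenstein, and Vinzant gave algorithms that find these rays, with multiplicities over $\C$ and signs over $\R$, by following paths on the curve. We give a short proof that both algorithms are correct. It counts the paths by splitting one module over a power series ring, and it quotes no theorem of tropical geometry.
\end{abstract}

\section*{Introduction}

A tropical curve is defined algebraically: its rays come from formal Puiseux series and its multiplicities from initial ideals. Numerical algebraic geometry, on the other hand, observes points moving along paths. A numerical method for tropical curves therefore needs a proof that the paths see every ray, and see it the right number of times.

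Jensen, Leykin, and Yu \cite{JLY} computed complex tropical curves by homotopy continuation, finding multiplicities by slicing the curve and counting Puiseux solutions. Brake, Hauenstein, and Vinzant \cite{BHV} then gave algorithms based on monodromy and Cauchy integrals that also treat real curves. Their main results \cite[Theorems~17 and~21]{BHV} state that these algorithms are correct. Their proof compares the initial ideals of three models of the curve, and it draws on the tropical lifting theorem, transverse tropical intersections, and the tropical count of the zeros of a zero-dimensional ideal.

We prove both theorems, for the same algorithms and the same inputs, without any of these tools. The $d$ paths that start on a slice of the curve are exactly the $d$ embeddings of its function field into the Puiseux series that send the slicing function to $t$. Hence no ray or sign is missed. For the multiplicities, we attach a ring to each ray and compute the dimension of one quotient of it in two ways. One computation gives the multiplicity times a known factor, and the other gives the number of paths. Remark~\ref{rem:compare} identifies the classical ideas behind these computations.

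Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:paths} constructs the paths and counts them. In Section~\ref{sec:algorithms}, we recall the algorithms and deduce their correctness.

\section{Background on tropical curves}\label{sec:background}

Throughout, $C\subset(\C^*)^n$ is an irreducible curve with prime ideal $I\subset L=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ and function field $F$. The field $\kk$ is $\C$ or $\R$. When $\kk=\R$, we assume that $C$ is defined over $\R$ and has a real point.

Let $\kk\ps=\bigcup_{N\geq1}\kk(\!(t^{1/N})\!)$ be the field of formal Puiseux series. The lowest term of a nonzero series $a$ is written $\coeff(a)\,t^{\val(a)}$, and both maps are applied to vectors entry by entry. Let $C(\kk\ps)$ be the set of zeros of $I$ in $(\kk\ps^*)^n$.

\begin{Def}
The {\bf tropical curve} $\Trop_\kk(C)$ is the closure in $\R^n$ of $-\val C(\kk\ps)$. A primitive vector $u\in\Z^n$ {\bf occurs with sign} $\sigma\in\{\pm1\}^n$ if some $a\in C(\R\ps)$ has $-\val(a)=u$ and $\sign\coeff(a)=\sigma$.
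\end{Def}

The substitutions $t\mapsto t^\lambda$ with $\lambda\in\Q_{>0}$ rescale valuations and preserve leading coefficients. Thus $-\val C(\kk\ps)$ consists of the origin and the positive rational multiples of the primitive vectors that it contains.

\begin{Def}
For $0\neq g\in L$, the initial form $\In_u(g)$ is the sum of the terms $g_\alpha x^\alpha$ of $g$ with $u\cdot\alpha$ largest. The initial forms of the nonzero elements of $I$ generate the ideal $\In_u(I)\subset L$. The {\bf multiplicity} $m(u)$ is the sum of the lengths of the localizations of $L/\In_u(I)$ at its minimal primes.
\end{Def}

This is the multiplicity used in \cite{BHV} and \cite[\S3.4]{MS}. Working in $L$ rather than in the polynomial ring discards the components outside the torus.

Besides the Nullstellensatz and basic algebra and complex analysis, we use three textbook facts. A proper local homeomorphism between manifolds is a covering map \cite[Theorem~4.22]{Forster}. A nonconstant regular function $s$ on an irreducible complex curve with function field $F$ has general fibers of cardinality $[F:\C(s)]$ \cite[Proposition~7.16]{Harris}. Over a principal ideal domain, torsion-free modules are flat and submodules of free modules are free.

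\section{Paths and multiplicities}\label{sec:paths}

\subsection{Paths in an affine patch}\label{sec:patch}

Let $\overline C\subset\P^n$ be the closure of $C$. The algorithms take as input a linear form $\ell=v_0x_0+\dots+v_nx_n$ with coefficients in $\kk$ such that
\begin{equation}\label{eq:patch}
\ell \text{ and } x_0x_1\cdots x_n \text{ have no common zero on } \overline C.
\end{equation}
They work on the affine curve $\widehat C=\{z\in\C^{n+1}\mid \ell(z)=1,\ [z]\in\overline C\}$. Setting $x_0=1$ in $F$, its coordinate functions are $z_k=x_k/\ell(x)\in F$.

By \eqref{eq:patch}, $[x_j:\ell]$ is a morphism $\overline C\to\P^1$ under which the preimage of $\C$ is $\widehat C$. It takes the values $0$ and $\infty$, since every hyperplane meets $\overline C$. Hence each $z_j\colon\widehat C\to\C$ is nonconstant and proper.

Call $\tau\in\R^*$ {\bf admissible for $j$} if, at every point of $\widehat C$ with $0<|z_j|\leq|\tau|$, no coordinate vanishes and $\widehat C$ is locally the graph of a holomorphic function of $z_j$. Given such $j$ and $\tau$, put
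\[
s=z_j/\tau,\qquad d=[F:\C(s)],\qquad W=\{p\in\widehat C\mid p_j=\tau\}.
\]
The graph condition fails at only finitely many points of $\widehat C$. So, for some $\rho>1$, the proper map $s$ is a covering over $0<|s|<\rho$. It has $d$ sheets, and therefore $\#W=d$.

Lifting the unit circle permutes $W$. The {\bf cycle number} $c\leq d$ of $p\in W$ is the length of the cycle containing $p$. The map $\zeta\mapsto\zeta^c$ on $0<|\zeta|<\rho^{1/c}$ then has a unique lift $Q_p$ to $\widehat C$ with $Q_p(1)=p$. This lift is holomorphic, and it is bounded near $0$ because $s$ is proper. It thus extends holomorphically across $0$, and we set
\[
y_p(t)\ =\ Q_p(t^{1/c})\ \in\ \C[[t^{1/c}]]^{n+1}.
\]
This series converges for $t\in[0,1]$, where it traces the path in $\widehat C$ with $z_j=\tau t$ and $y_p(1)=p$. We claim that
\begin{equation}\label{eq:all}
\text{the $y_p$, $p\in W$, are the only points of $\widehat C$ over $\C\ps$ with $z_j=\tau t$.}
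\end{equation}
Indeed, evaluation at any such point sends $s$ to $t$. Its kernel in $\C[\widehat C]$ is a prime that is not maximal, hence zero. So the point defines, and is determined by, an embedding $F\to\C\ps$ over $\C$ with $s\mapsto t$. There are at most $[F:\C(s)]=d$ of these, and the $d$ distinct series $y_p$ account for all of them. We write $\varphi_p$ for the embedding defined by $y_p$.

The coordinates of $y_p$ are nonzero, since those of $p$ are. The $j^{\rm th}$ has valuation $1$, and some coordinate has valuation $0$ since $\ell(y_p)=1$. Let $r(p)$ be the primitive integer vector on the ray through $\val(y_p)$. The linear map
\[
\pi(r)=(r_0-r_1,\ \dots,\ r_0-r_n)
\]
restricts to a bijection from $\{r\in\Z^{n+1}\mid\min_k r_k=0\}$ to $\Z^n$. This bijection commutes with multiplication by positive integers, so it matches primitive vectors. From now on, writing $u=\pi(r)$ includes the condition $\min_k r_k=0$. Since $x_k=z_k/z_0$, we have
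\begin{equation}\label{eq:val}
-\val\bigl(\varphi_p(x_1),\dots,\varphi_p(x_n)\bigr)\ =\ \pi(r(p))/r(p)_j .
\end{equation}
For real $p$, we also put $\sigma(p)=(\sign(p_0p_1),\dots,\sign(p_0p_n))$. The paths detect exactly the right rays and signs.

\begin{Prop}\label{prop:rays}
Let $u=\pi(r)$ be primitive, let $r_j>0$, and let $\tau_j>0$ be admissible for $j$.
\begin{enumerate}
\item[(a)] We have $u\in-\val C(\C\ps)$ if and only if $r(p)=r$ for some $p\in\widehat C$ with $p_j=\tau_j$.
\item[(b)] For $\kk=\R$, the vector $u$ occurs with sign $\sigma$ if and only if $r(p)=r$ and $\sigma(p)=\sigma$ for some real $p\in\widehat C$ with $p_j=\pm\tau_j$.
\end{enumerate}
\end{Prop}

\begin{proof}
($\Leftarrow$) Use the point of $C$ in \eqref{eq:val}, with $t$ replaced by $t^{r_j}$. In case (b), uniqueness of the lift gives $\overline{Q_p(\bar\zeta)}=Q_p(\zeta)$, so $y_p$ has real coefficients. No coordinate of $y_p$ vanishes on $(0,1]$, so $\coeff(y_p)$ and $p$ have the same signs.

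($\Rightarrow$) Let $a\in C(\kk\ps)$ have $-\val(a)=u$, and sign $\sigma$ in case (b). Then $b=t^{r_0}(1,a)$ has valuation $r$. Its constant term represents a point of $\overline C$ with $x_j=0$, so $\val\ell(b)=0$ by \eqref{eq:patch}. Hence $y=b/\ell(b)$ is a point of $\widehat C$ of valuation $r$, with coordinates in $\kk[[w]]$ for some $w=t^{1/N}$.

In case (a), take $\tau=\tau_j$. In case (b), choose $\tau=\pm\tau_j$ so that $\coeff(y_j/\tau)>0$. By the binomial series, $y_j/\tau=\psi(w)^{Nr_j}$ for some $\psi\in\kk[[w]]$ of order one, with $\psi'(0)>0$ in case (b). Substitute $\psi^{-1}(t^{1/(Nr_j)})$ for $w$, where $\psi^{-1}$ is the compositional inverse. This turns $y_j$ into $\tau t$, so by \eqref{eq:all} it turns $y$ into some $y_p$. It divides valuations by $r_j$, so $r(p)=r$. In case (b), it keeps coefficients real and preserves the signs of leading coefficients. Thus $p=y_p(1)$ is real and, as above, has the signs of $\coeff(y)$. Since $a_k=y_k/y_0$, we get $\sigma(p)=\sigma$.
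\end{proof}

\subsection{Counting the paths along a ray}

We keep $j$, $\tau$, $s$, $d$, and $W$ as above.

\begin{Prop}\label{prop:count}
If $u=\pi(r)$ is primitive and $r_j>0$, then exactly $r_j\cdot m(u)$ points $p\in W$ satisfy $r(p)=r$.
\end{Prop}

The next two lemmas express the two sides as dimensions. Call $p\in W$ {\bf bounded} on a subring $B\subset F$ if no element of $\varphi_p(B)$ has negative valuation.

\begin{Lemma}\label{lem:paths}
Let $B$ be a ring with $\C[s]\subset B\subset F$ and fraction field $F$. Then $\dim_\C B/sB$ is the number of $p\in W$ that are bounded on $B$.
\end{Lemma}

\begin{proof}
Put $w=t^{1/d!}$, $\cO=\C[[w]]$, and $K=\C(\!(w)\!)$, so that each $\varphi_p$ maps $F$ into $K$. Let $s$ act on $\cO$ as $t$, and set $M=B\otimes_{\C[s]}\cO$. Then $M/wM=B/sB$.

Since $B$ is torsion-free over $\C[s]$, it is flat, and so $M$ embeds in $M[1/w]=B\otimes_{\C[s]}K$. The localization $B\otimes_{\C[s]}\C(s)$ is a domain of finite dimension over $\C(s)$. It is thus a field, namely $F$. Hence $M[1/w]=F\otimes_{\C(s)}K$. This $K$-algebra has dimension $d$, and the $\varphi_p$ give $d$ distinct homomorphisms from it onto $K$. By the Chinese remainder theorem, they identify it with $K^W$. Under this identification, $M$ is the $\cO$-span of the vectors $(\varphi_p(g))_{p\in W}$ with $g\in B$.

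Let $e_p$ be the unit vectors of $K^W=M[1/w]$, and choose $N$ with $w^Ne_p\in M$ for all $p$. If $p$ is not bounded, take $g\in B$ with $\val\varphi_p(g)<0$. The ring $M$ contains $\varphi_p(g)^k\,w^Ne_p$ for all $k\geq0$, so it contains the whole line $Ke_p$. Therefore
\[
M\ =\ M'\ \oplus\bigoplus_{p\text{ not bounded}}Ke_p,
\qquad\text{where}\qquad w^N\cO^\beta\subset M'\subset\cO^\beta
\]
and $\beta$ is the number of bounded points. The $\cO$-module $M'$ is free of rank $\beta$, while $wK=K$. Hence $\dim_\C M/wM=\beta$.
\end{proof}

Now fix a primitive $u\in\Z^n$, and grade $L$ by $\deg x^\alpha=-u\cdot\alpha$. For $q\in\Z$, let $B_q\subset F$ be the $\C$-span of the images of the monomials of degree at least $q$. Then $B_0$ is a ring, and $B_q=x^\alpha B_0$ for any monomial $x^\alpha$ of degree $q$.

\begin{Lemma}\label{lem:mult}
If $q\geq1$ and $\dim_\C B_0/B_q$ is finite, then this dimension equals $q\cdot m(u)$.
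\end{Lemma}

\begin{proof}
In this grading, $\In_u(g)$ is the part of $g$ of lowest degree. So the kernel of the surjection $L_k\to B_k/B_{k+1}$ consists of $0$ and the initial forms of elements of $I$ that have degree $k$. The direct sum of these kernels is closed under multiplication by monomials, and therefore equals $\In_u(I)$. Thus $G=L/\In_u(I)$ has graded pieces $G_k\cong B_k/B_{k+1}$. As $u$ is primitive, there is a monomial $T$ of degree one, and $G=G_0[T^{\pm1}]$. This gives $\dim B_0/B_q=q\dim G_0$.

In particular, $G_0$ has finite dimension, and the minimal primes of $G$ are the ideals $\mathfrak mG$ with $\mathfrak m\subset G_0$ maximal. A composition series of $G_0$ induces a filtration of $G$ with $\dim G_0$ factors, each of the form $G/\mathfrak mG$. Such a factor has length one at $\mathfrak mG$ and vanishes at the other minimal primes. Hence $m(u)=\dim G_0$.
\end{proof}

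\begin{proof}[Proof of Proposition~\ref{prop:count}]
Choose $i$ with $r_i=0$. For $k=0,\dots,n$, the monomial $\xi_k=x_k/x_i$ has degree $r_k\geq0$. So $B_0$ contains $\C[\xi_0,\dots,\xi_n]$, the coordinate ring of $\overline C\cap\{x_i\neq0\}$. By \eqref{eq:patch} and the Nullstellensatz, $h=\ell(\xi)=1/z_i$ and $\xi_j$ generate the unit ideal of that ring. Thus $h$ is a unit in $B_0/\xi_jB_0$.

The ring $B=B_0[1/h]$ contains $s=\xi_j/(\tau h)$, has fraction field $F$, and satisfies
\[
B/sB\ =\ (B_0/\xi_jB_0)[1/h]\ =\ B_0/\xi_jB_0\ =\ B_0/B_{r_j}.
\]
Since $\varphi_p(1/h)$ is a coordinate of $y_p$, its valuation is nonnegative. By \eqref{eq:val}, a point $p$ is then bounded on $B$ exactly when $u\cdot\alpha\leq0$ implies $\pi(r(p))\cdot\alpha\leq0$ for all $\alpha\in\Z^n$. Both vectors are primitive, so this says that $\pi(r(p))=u$, that is, $r(p)=r$. By Lemma~\ref{lem:paths}, the number of these points is $\dim B_0/B_{r_j}$. By Lemma~\ref{lem:mult}, it is $r_j\cdot m(u)$.
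\end{proof}

\section{Algorithms}\label{sec:algorithms}

We restate Algorithms 1--4 of \cite{BHV} in our notation. As in the theorems of that paper, every step is understood to be carried out exactly. The input consists of $C$, a polynomial system $f$ whose zero set has $C$ as a component of multiplicity one, and a form $\ell$ satisfying \eqref{eq:patch}. Homogenizing $f$ and appending $\ell-1$ gives a system $\widehat f$ that has $\widehat C$ as a component of multiplicity one. Let $\Lambda$ be the finite set of points of $\widehat C$ with a zero coordinate, and let $\Lambda_j$ consist of those whose first zero coordinate has index $j$.

\subsection{Steps shared by the complex and real cases}\label{sec:shared}

\begin{Alg}[Choosing the slice]\label{alg:tau}
Given $j$, let $S_j$ be the set of points of $\widehat C$ where the Jacobian of $\widehat f$, with column $j$ deleted, has a nonzero kernel. Return any $\tau_j>0$ that is smaller than every nonzero value of $|z_j|$ on $S_j\cup\Lambda$.
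\end{Alg}

At a general point of $\widehat C$, the kernel of the full Jacobian is the tangent line, and $dz_j$ is nonzero on it. So $S_j$ is finite and $\tau_j$ exists. Near a point outside $S_j$, the implicit function theorem places $\widehat C$ inside the graph of a holomorphic function of $z_j$. Having no isolated points, $\widehat C$ agrees with this graph locally. Hence $\tau_j$ and $-\tau_j$ are admissible for $j$.

\begin{Alg}[Finding the direction of a path]\label{alg:dir}
Given $p\in\widehat C$ with $p_j=\tau=\pm\tau_j$, find its cycle number $c$. Let $P(\theta)$ be the continuation of $p$ along $z_j=\tau e^{\ii c\theta}$. For each $k$, find the least integer $\nu_k\geq0$ with $\int_0^{2\pi}P_k(\theta)e^{-\ii\nu_k\theta}\,d\theta\neq0$. Return $\nu/\gcd(\nu)$.
\end{Alg}

Here $P(\theta)=Q_p(e^{\ii\theta})$. By Cauchy's formula, $\nu_k$ is the order at $0$ of the $k^{\rm th}$ coordinate of $Q_p$. So $\nu=c\val(y_p)$, and the algorithm returns $r(p)$.

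\subsection{Complex tropical curves}

\begin{Alg}[Complex tropical curve]\label{alg:C}
For each $j=0,\dots,n$ with $\Lambda_j\neq\emptyset$:
\begin{enumerate}
\item Obtain $\tau_j$ from Algorithm~\ref{alg:tau}.
\item Among the points $p\in\widehat C$ with $p_j=\tau_j$, keep those whose path ends in $\Lambda_j$.
\item For each point kept, obtain $r$ from Algorithm~\ref{alg:dir} and record $\pi(r)$ with weight $1/r_j$.
\end{enumerate}
Return the recorded vectors, each with the sum of its weights.
\end{Alg}

The following example shows how the splitting in Lemma~\ref{lem:paths} produces the weights.

\begin{Example}
Take the quartic $x_1^3x_2-x_1x_2^3+x_1^3-x_2^2=0$ and the form $\ell=x_0+x_1+2x_2$ from \cite[Example~16]{BHV}. For $u=(-2,-3)$, the initial form is $x_1^3-x_2^2$, so $m(u)=1$. Here $r=(0,2,3)$, $j=1$, and $d=4$. Two paths end at the cusp $(1,0,0)$ and have $r(p)=r$. The other two end at $(0,0,1/2)$, and along them $x_2\in B_0$ has valuation $-1/2$. Thus $M\cong\cO^2\oplus K^2$ and $\dim B/sB=2$. The algorithm keeps the first two paths and gives each the weight $1/2$.
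\end{Example}

\begin{Thm}[{\cite[Theorem~17]{BHV}}]\label{thm:C}
The tropical curve $\Trop_\C(C)$ is the union of the rays spanned by the primitive vectors that Algorithm~\ref{alg:C} returns, and each such vector $u$ is returned with weight $m(u)$.
\end{Thm}

\begin{proof}
Fix a primitive vector $u=\pi(r)$, and let $j$ be the first index with $r_j>0$. The zero coordinates of an endpoint $y_p(0)$ are the positive coordinates of $r(p)$. So a point with $r(p)=r$ is kept if it arises in round $j$, and is discarded in any other round. Hence $u$ is recorded once for each $p\in\widehat C$ with $p_j=\tau_j$ and $r(p)=r$.

By Proposition~\ref{prop:count}, the total weight of $u$ is $r_j\,m(u)/r_j=m(u)$. By Proposition~\ref{prop:rays}(a), the recorded vectors are exactly the primitive vectors in $-\val C(\C\ps)$. There are finitely many of them, so the closure of that set is the union of their rays.
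\end{proof}

\begin{Remark}\label{rem:compare}
The proof in \cite{BHV} also passes through the count $r_j\cdot m(u)$. To reach it, that proof first transfers multiplicities from $C$ to $\widehat C$ \cite[Proposition~10, Lemmas~11 and~12]{BHV}, using the lifting theorem \cite[Proposition~3.2.11]{MS}. It then applies the multiplicity formula for transverse intersections \cite[\S3.6]{MS} and the zero-dimensional count \cite[Proposition~3.4.8]{MS}, as was done in \cite[\S2.2]{JLY}. Here $\widehat C$ is never tropicalized. The transfer reduces to the observation that $h$ is a unit modulo $\xi_j$, and Lemmas~\ref{lem:paths} and~\ref{lem:mult} replace the three quoted results.

The statements of these two lemmas are classical in substance. Lemma~\ref{lem:mult} is an algebraic form of the description of $m(u)$ as the length of an intersection with a toric divisor; see Sturmfels and Tevelev \cite[\S3]{ST} and Speyer \cite[\S\S1 and~10]{Speyer}. Lemma~\ref{lem:paths} is a form of conservation of number, usually obtained for curves from the finiteness of normalization \cite[Example~1.2.3]{Fulton}. The splitting of $M$ is an elementary case of the decomposition of a quasi-finite algebra over a henselian ring \cite[\S18.5]{EGA}. The simplification comes from carrying out this splitting by hand, for a ring $B$ that contains the algorithm's own slicing function. This counts paths directly, with no normalization and no conversion from branches to paths.
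\end{Remark}

\subsection{Real tropical curves}

Now let $\kk=\R$, so that $C$ and $\ell$ are real.

\begin{Alg}[Real tropical curve]\label{alg:R}
For each $j=0,\dots,n$ with $\Lambda_j\neq\emptyset$:
\begin{enumerate}
\item Obtain $\tau_j$ from Algorithm~\ref{alg:tau}.
\item Among the real points $p\in\widehat C$ with $p_j=\pm\tau_j$, keep those whose path ends in $\Lambda_j$.
\item For each point kept, obtain $r$ from Algorithm~\ref{alg:dir} and record $\pi(r)$ with sign $\sigma(p)$.
\end{enumerate}
Return the recorded pairs.
\end{Alg}

The version in \cite{BHV} has a separate clause for $\Lambda=\emptyset$. That case does not arise, since each $z_j$ takes the value $0$ on $\widehat C$.

\begin{Thm}[{\cite[Theorem~21]{BHV}}]\label{thm:R}
Algorithm~\ref{alg:R} returns exactly the pairs $(u,\sigma)$ such that the primitive vector $u$ occurs with sign $\sigma$. The real tropical curve $\Trop_\R(C)$ is the union of the origin and the rays spanned by these vectors.
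\end{Thm}

\begin{proof}
Let $u=\pi(r)$ be primitive, and let $j$ be the first index with $r_j>0$. As in the proof of Theorem~\ref{thm:C}, the pair $(u,\sigma)$ is recorded if and only if some real $p\in\widehat C$ with $p_j=\pm\tau_j$ has $r(p)=r$ and $\sigma(p)=\sigma$. By Proposition~\ref{prop:rays}(b), this holds if and only if $u$ occurs with sign $\sigma$. The output is finite, so taking the closure adds no further rays.
\end{proof}

\section{Conclusion}

Condition \eqref{eq:patch} makes every coordinate of $\widehat C$ a proper map, and so the paths followed by the algorithms of \cite{BHV} exhaust the Puiseux solutions on each slice. The rays and signs follow from this by a change of parameter, and the multiplicities by a dimension count. Convergence of the Puiseux solutions comes out of \eqref{eq:all} and need not be assumed. Propositions~\ref{prop:rays}(a) and~\ref{prop:count} also show that a primitive vector $u$ lies in $\Trop_\C(C)$ exactly when $\In_u(I)\neq L$. Thus the fundamental theorem of tropical geometry, for rational directions on a curve with constant coefficients, is a consequence of the argument as well.

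\end{document}
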